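\documentclass[11pt,twoside,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Trimmed limit theorems from one cumulant estimate]
{Trimmed limit theorems for exponentially mixing systems from one cumulant estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 37A50; Secondary: 60F05, 60F15, 60G70.}
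\keywords{ergodic sums, trimming, exponential mixing, cumulants}

\begin{abstract}
Auer and Liu proved four limit theorems for trimmed ergodic sums of observables with a power singularity over exponentially mixing systems: a strong law and a distributional limit under light trimming, and the same under intermediate trimming. We give a short, self-contained proof of all four under the original hypotheses. An elementary identity compares the trimmed sum with the ergodic sum of the capped observable $\min(f,t)$, and a single cumulant estimate supplies all the dynamical input. The argument also removes the monotonicity assumption on the trimming sequence from the intermediate strong law.
\end{abstract}

\maketitle

\part{Results}

\section{Introduction}

Let $T$ be an ergodic transformation of a probability space and let $f\ge0$. If $f$ is integrable, Birkhoff's theorem gives the almost sure growth rate of the sums
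$$
S_N(f)=\sum_{n=0}^{N-1}f\circ T^n .
$$
If it is not, Aaronson~\cite{Aar77} showed that there is no such rate: no normalization of $S_N(f)$ converges almost everywhere to a finite positive constant. The classical remedy is to discard the most extreme observations. The \emph{trimmed sum} $S_N^k(f)$ is what remains of $S_N(f)$ after its $k$ largest terms are deleted. Trimming is \emph{light} if $k=K$ is fixed, and \emph{intermediate} if $k=k(N)\to\infty$ with $k(N)=o(N)$.

For i.i.d.\ observations whose tails decay like $t^{-1/\alpha}$, the picture is as follows.
\begin{itemize}
\item A strong law of large numbers (SLLN) holds under light trimming when $\alpha=1$ (Mori~\cite{Mor77}). When $\alpha>1$, it holds under intermediate trimming provided that $k(N)/\log\log N\to\infty$ (Haeusler--Mason~\cite{HM87}).
\item When $\alpha>1/2$, lightly trimmed sums have non-Gaussian limit laws (Hall~\cite{Hal78}), while intermediately trimmed sums are asymptotically normal (Cs\"org\H{o}--Horv\'ath--Mason~\cite{CHM86}).
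\end{itemize}
Dynamical versions were first found under strong mixing or spectral assumptions.
\begin{itemize}
\item Lightly trimmed strong laws are due to Diamond--Vaaler~\cite{DV86} for continued fraction digits and to Aaronson--Nakada~\cite{AN03} for $\psi$-mixing processes.
\item Under intermediate trimming, Kesseb\"ohmer--Schindler~\cite{KS19} obtained strong laws from a spectral gap, and Bazarova--Berkes--Horv\'ath~\cite{BBH16} obtained Gaussian limits for continued fraction digits.
\end{itemize}

Auer and Liu~\cite{AL26} established analogues of all four i.i.d.\ results for smooth systems, assuming only exponential (multiple) mixing and slow recurrence of the singularity. To our knowledge theirs is the only proof so far. It compares trimming by size with trimming by distance to the singularity, and computes mixed moments of a truncated sum and a counting function through a case analysis of clusters. A second moment computation gives a Poisson limit theorem, and the normal limit is extracted from a two-dimensional central limit theorem.

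We give a simpler proof of their four theorems, based on two statements.
\begin{itemize}
\item If $Z_N(t)$ counts the observations above $t$, then $S_N^k(f)=\int_0^\infty(Z_N(t)-k)^+\dd t$. Consequently $S_N^k(f)$ equals $S_N(f\wedge t)-kt$ plus an explicit remainder (Lemma~\ref{lem:identity}). The orbit points never have to be ordered, and for a suitable $t$ the remainder is negligible even on the scale of the Gaussian fluctuations. A one-dimensional central limit theorem is therefore enough.
\item To leading order, the joint cumulants of the sums $S_N(f\wedge t)$ and $Z_N(t)$ are those of a Poisson process (Proposition~\ref{prop:cum}). The error is uniform in $N$, so no relation between $N$ and $t$ is needed. This one estimate gives the deviation bounds, the Poisson limit and the normal limit.
\end{itemize}
No result of \cite{AL26} is used, and the only outside tools are textbook facts about cumulants and weak convergence.

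The individual ideas have precedents. Lemma~\ref{lem:identity} is a form of the variational formula for the sum of the $k$ largest of $N$ numbers \cite{RU00,OT03}, and the link between trimmed sums and capped (Winsorized) variables is classical in statistics \cite{Sti73,CHM86}. Bounding cumulants by clustering under multiple mixing is the method of Bj\"orklund--Gorodnik~\cite{BG20}; a similar clustering appears in \cite{AL26}. Lemma~\ref{lem:short} is a shortened form of a covariance estimate in \cite{AL26}, whose idea of splitting at a logarithmically shifted scale we keep. The cutoff in Section~\ref{sec:LT} follows \cite{DV86}. Section~\ref{sec:LD} follows the usual route from Poisson to stable limits \cite{LWZ81,Dav83}, and Poisson limits under multiple mixing and slow recurrence are treated in \cite{DFL22}. Our contribution is the reduction of all four theorems to the two statements above.

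Section~\ref{sec:PS} contains the hypotheses and the theorems. The identity is proved in Section~\ref{sec:id} and the cumulant estimate in Section~\ref{sec:cum}. The strong laws follow in Sections~\ref{sec:LT} and~\ref{sec:IT}, and the distributional limits in Sections~\ref{sec:LD} and~\ref{sec:ID}.

We use the following notation.
\begin{itemize}
\item $X\ll Y$ and $X=O(Y)$ both mean $|X|\le CY$. The constant may depend on the system, on $f$ and on parameters that have been fixed, but never on $N$, $k$ or $t$. We write $X\asymp Y$ if $X\ll Y\ll X$, and $X\sim Y$ if $X/Y\to1$.
\item $\E$ denotes expectation, $\Rightarrow$ denotes convergence in distribution, and $\bar S_N(h)=S_N(h)-N\E h$.
\item $a\wedge b=\min(a,b)$ and $a^+=\max(a,0)$.
\item $B_r(x^*)$ is a geodesic ball, and $B_d$ is the volume of the unit ball of $\mathbb R^d$.
\end{itemize}

\section{Power singularities}\label{sec:PS}

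The setting is that of \cite{AL26}. We are given a compact smooth Riemannian manifold $M$ of dimension $d$, a $C^\kappa$ map $T:M\to M$ with $\kappa\ge1$, and an invariant probability measure $\mu$ that has a continuous density $\rho$ with respect to volume.

\begin{definition}[Exponential mixing]
The system is exponentially mixing of order $m$ if, for some $C_m,\gamma_m>0$,
\begin{equation}\label{eq:mix}
\Bigl|\E\prod_{i=1}^m w_i\circ T^{n_i}-\prod_{i=1}^m\E w_i\Bigr|
\le C_m e^{-\gamma_m\min_i(n_{i+1}-n_i)}\prod_{i=1}^m\|w_i\|_{C^\kappa}
\end{equation}
whenever $w_i\in C^\kappa(M)$ and $0\le n_1\le\dots\le n_m$. Without further qualification, exponential mixing means order $2$.
\end{definition}

\begin{definition}[Power singularity]
A non-negative $f\in C^\kappa(M\setminus\{x^*\})$ has a power singularity of order $\beta$ at $x^*$ if near $x^*$ we have $f=g\cdot\dist(\cdot,x^*)^{-\beta}$, where $g$ is $C^\kappa$ on a neighborhood of $x^*$ and $\Res_{x^*}(f):=g(x^*)>0$.
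\end{definition}

\begin{definition}[Slow recurrence]
The point $x^*$ is slowly recurrent if, given $A,C>0$, all sufficiently small $r$ satisfy
$$
\mu\bigl(B_r(x^*)\cap T^{-n}B_r(x^*)\bigr)\le\mu\bigl(B_r(x^*)\bigr)|\log r|^{-A}
\quad\text{for }1\le n\le C|\log r|.
$$
\end{definition}

From now on $f$ has a power singularity of order $\beta>d/2$ at a slowly recurrent point $x^*$ with $\rho(x^*)>0$. We put
$$
\alpha=\frac\beta d>\frac12,\qquad c=\Res_{x^*}(f)\,B_d^\alpha\,\rho(x^*)^\alpha .
$$
The next four theorems are the main results of \cite{AL26}.

\begin{theorem}\label{thm:LT}
Suppose that the system is exponentially mixing and $\alpha=1$. For each $K\ge1$,
$$
\lim_{N\to\infty}\frac{S_N^K(f)}{N\log N}=c\quad\text{almost everywhere}.
$$
For $K=0$ the same limit holds in probability.
\end{theorem}

\begin{theorem}\label{thm:IT}
Suppose that the system is exponentially mixing of all orders and $\alpha>1$. If $k(N)=o(N)$ and $k(N)/(\log N)^\epsilon\to\infty$ for some $\epsilon>0$, then
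$$
\lim_{N\to\infty}\frac{S_N^{k(N)}(f)}{N^\alpha k(N)^{1-\alpha}}=\frac c{\alpha-1}\quad\text{almost everywhere}.
$$
\end{theorem}

\begin{remark}
In \cite{AL26} the sequence $k(N)$ is also required to be nondecreasing. The proof below does not need this.
\end{remark}

To describe the lightly trimmed limit, let $\Gamma_1<\Gamma_2<\cdots$ be the points of a Poisson process of rate one on $(0,\infty)$. For $s>0$ set $\xi(s)=\#\{j:\Gamma_j^{-\alpha}>s\}$, a Poisson variable with mean $s^{-1/\alpha}$.

\begin{theorem}\label{thm:LD}
Suppose that the system is exponentially mixing of all orders. There are constants $a_N$ such that, for each $K\ge0$,
$$
\frac{S_N^K(f)-a_N}{N^\alpha}\Rightarrow Y=
\begin{cases}
\displaystyle c\int_0^\infty\Bigl((\xi(s)-K)^+-s^{-1/\alpha}\one_{s<1}\Bigr)\dd s&\text{if }\alpha\le1,\\[2ex]
\displaystyle c\sum_{j>K}\Gamma_j^{-\alpha}&\text{if }\alpha>1.
\end{cases}
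$$
They satisfy $a_N\sim N\E f$ if $\alpha<1$, $a_N\sim cN\log N$ if $\alpha=1$, and $a_N=0$ if $\alpha>1$. For $q>0$, the moment $\E|Y|^q$ is finite if and only if $q<(K+1)/\alpha$. In particular, $Y$ is non-degenerate.
\end{theorem}

\begin{theorem}\label{thm:ID}
Suppose that the system is exponentially mixing of all orders. If $k(N)\to\infty$ and $k(N)=o(N)$, then there are constants $a_N$ such that
$$
\frac{S_N^{k(N)}(f)-a_N}{cN^\alpha k(N)^{\frac12-\alpha}}\Rightarrow\mathcal N\Bigl(0,\frac{2\alpha}{2\alpha-1}\Bigr).
$$
They satisfy $a_N\sim N\E f$ if $\alpha<1$, $a_N\sim cN\log(N/k(N))$ if $\alpha=1$, and $a_N\sim\frac c{\alpha-1}N^\alpha k(N)^{1-\alpha}$ if $\alpha>1$.
\end{theorem}

\part{Proofs}

\section{Large observations and level counts}\label{sec:id}

Dividing $f$ by $c$, we assume throughout that $c=1$. We ignore the null set of orbits that hit $x^*$. For $t>0$ let
$$
\chi_t=\one_{\{f>t\}},\qquad u_t=\frac{f\wedge t}{t},\qquad p(t)=\mu(f>t),\qquad Z_N(t)=S_N(\chi_t).
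$$

\begin{lemma}[Trimming identity]\label{lem:identity}
For every $k\ge0$,
\begin{equation}\label{eq:layer}
S_N^k(f)=\int_0^\infty(Z_N(s)-k)^+\dd s .
\end{equation}
In particular $S_N^k(f)$ is nondecreasing in $N$. For $t>0$, define $R$ by
$$
S_N^k(f)=S_N(f\wedge t)-kt+R .
$$
\begin{itemize}
\item[(i)] If $Z_N(t)\le k$, then $0\le R\le kt$.
\item[(ii)] If $0<\delta<1$ and $Z_N((1+\delta)t)\le k\le Z_N((1-\delta)t)$, then $0\le R\le\delta t\,|Z_N(t)-k|$.
\end{itemize}
\end{lemma}

\begin{proof}
Once the $k$ largest terms are deleted, exactly $(Z_N(s)-k)^+$ of the remaining ones exceed $s$. This gives \eqref{eq:layer}. In the same way $S_N(f\wedge t)=\int_0^tZ_N(s)\dd s$. Since $(z-k)^+=z-k+(k-z)^+$, we obtain
$$
R=\int_0^t(k-Z_N(s))^+\dd s+\int_t^\infty(Z_N(s)-k)^+\dd s .
$$
Now use that $Z_N$ is nonincreasing. In case (i) the second integral vanishes. In case (ii) both integrands vanish for $|s-t|\ge\delta t$, and they are bounded by $(k-Z_N(t))^+$ and $(Z_N(t)-k)^+$ respectively.
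\end{proof}

We also record the distribution of $f$. Since $f\sim\Res_{x^*}(f)\dist(\cdot,x^*)^{-\beta}$ at $x^*$ and $\mu(B_r(x^*))\sim B_d\rho(x^*)r^d$, we have $p(t)\sim t^{-1/\alpha}$ as $t\to\infty$. Hence $p(t)\ll t^{-1/\alpha}$ for all $t>0$. Integrating, we find that as $t\to\infty$,
\begin{equation}\label{eq:means}
\E u_t^2\sim\frac{2\alpha}{2\alpha-1}\,t^{-1/\alpha},\qquad
\E(f\wedge t)\sim
\begin{cases}
\E f&\text{if }\alpha<1,\\
\log t&\text{if }\alpha=1,\\
\frac\alpha{\alpha-1}\,t^{1-1/\alpha}&\text{if }\alpha>1.
\end{cases}
\end{equation}
In geodesic polar coordinates at $x^*$ we have $\partial_rf=r^{-\beta-1}(r\partial_rg-\beta g)\le-1$ on a small ball. Fix $t_0\ge2$ such that this ball contains $\{f>t_0\}$. For $t_0\le s\le t$, each radius of the ball meets $\{s<f\le t\}$ in a set of length at most $t-s$. As $\rho$ is bounded,
\begin{equation}\label{eq:lip}
p(s)-p(t)\ll t-s\qquad(t_0\le s\le t).
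\end{equation}

\section{Cumulants of capped observables}\label{sec:cum}

The joint cumulant of random variables $V_1,\dots,V_m$ is
\begin{equation}\label{eq:cumdef}
\cum(V_1,\dots,V_m)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{J\in\pi}\E\prod_{i\in J}V_i ,
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,m\}$. We use the following standard facts \cite{LS59}. The cumulant is symmetric and multilinear. It vanishes if the variables split into two non-empty independent families. Moments are recovered by
\begin{equation}\label{eq:momcum}
\E(V_1\cdots V_m)=\sum_\pi\prod_{J\in\pi}\cum(V_i:i\in J).
\end{equation}
By the method of moments \cite[Section~30]{Bil95}, a sequence of random vectors therefore converges in distribution to $V$ if all its joint cumulants converge to those of $V$, provided that $V$ has finite exponential moments.

For $t\ge t_0$ let
$$
\HH_t=\{u_s,\ \chi_s:\ s\ge t\}.
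$$
Every $h\in\HH_t$ satisfies $0\le h\le u_t\le1$. All estimates in this section are uniform over the functions chosen from these classes.

\begin{proposition}\label{prop:cum}
Fix $m\ge1$ and suppose that \eqref{eq:mix} holds for all orders up to $m$. For $N\ge1$, $t\ge t_0$ and $h_1,\dots,h_m\in\HH_t$,
$$
\cum\bigl(S_N(h_1),\dots,S_N(h_m)\bigr)=N\,\E(h_1\cdots h_m)+O\Bigl(\frac{Nt^{-1/\alpha}}{\log t}\Bigr).
$$
\end{proposition}

The proof uses smoothing, then mixing for distant times, then slow recurrence for nearby times.

\begin{lemma}[Smoothing]\label{lem:smooth}
There is $b>0$ such that for all $h\in\HH_{t_0}$ and $0<\varepsilon\le1$ one can find a $C^\kappa$ function $\tilde h:M\to[0,1]$ with $\E|h-\tilde h|\ll\varepsilon$ and $\|\tilde h\|_{C^\kappa}\ll\varepsilon^{-b}$.
\end{lemma}

\begin{proof}
Let $h$ be $u_s$ or $\chi_s$. If $s>\varepsilon^{-2\alpha}$, take $\tilde h=0$, since $\E h\le\|u_s\|_{L^2}\ll\varepsilon$ by \eqref{eq:means}.

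Otherwise write $h=\phi(f)$, with $\phi(y)=(y^+/s)\wedge1$ or $\phi=\one_{(s,\infty)}$. Let $\tilde\phi$ be the convolution of $\phi$ with a standard mollifier supported in $[0,\varepsilon]$, and put $\tilde h=\tilde\phi(f)$. For $h=u_s$ we have $|h-\tilde h|\le\varepsilon$. For $h=\chi_s$ the two functions agree outside $\{s<f\le s+\varepsilon\}$, which has measure $O(\varepsilon)$ by \eqref{eq:lip}. Finally, $\tilde h=1$ on $\{f\ge s+1\}$, and this set contains $B_{2r}(x^*)$ for some $r\asymp s^{-1/\beta}\ge\varepsilon^{2/d}$. The $C^\kappa$ norm of $f$ outside $B_r(x^*)$ is bounded by a power of $1/r$, and the $j$th derivative of $\tilde\phi$ is $O(\varepsilon^{-j})$. The chain rule gives the claim.
\end{proof}

The \emph{spread} of a tuple $(n_1,\dots,n_m)$ is $D=\max_in_i-\min_in_i$.

\begin{lemma}[Distant times]\label{lem:long}
Under the hypothesis of Proposition~\ref{prop:cum}, there is $\sigma>0$ such that, for $h_1,\dots,h_m\in\HH_{t_0}$ and any times $n_i\ge0$ of spread $D$,
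$$
\cum(h_1\circ T^{n_1},\dots,h_m\circ T^{n_m})\ll e^{-\sigma D}.
$$
\end{lemma}

\begin{proof}
We may assume that $n_1\le\dots\le n_m$ and $D\ge1$. Write $V_i=h_i\circ T^{n_i}$. Let $\gamma$ be a common mixing rate for the orders up to $m$, and let $L\ge1$ satisfy $\|w\circ T\|_{C^\kappa}\le L\|w\|_{C^\kappa}$ for all $w$. Fix $\theta\in(0,1)$ with $\theta(1+mb+m^2\log L)\le\gamma$.

There are $m-1$ gaps $n_{i+1}-n_i$. Hence, for one of the $m$ values $\ell=\theta^jD/m$, $0\le j<m$, no gap lies in $[\theta\ell,\ell)$. Cut $\{1,\dots,m\}$ at the gaps that are at least $\ell$. The largest gap is one of these, so we obtain clusters $I_1,\dots,I_q$ with $q\ge2$. The times in each cluster span at most $m\theta\ell$.

Let $J\subset\{1,\dots,m\}$, and replace each $h_i$ by the function $\tilde h_i$ of Lemma~\ref{lem:smooth} with $\varepsilon=e^{-\theta\ell}$. This changes every moment by $O(\varepsilon)$. For each cluster $I_a$ meeting $J$, the product of the smoothed factors indexed by $J\cap I_a$ has the form $w_a\circ T^{\nu_a}$, where $\nu_a$ is the first time of the cluster. The $\nu_a$ are at least $\ell$ apart, and $\prod_a\|w_a\|_{C^\kappa}\ll(\varepsilon^{-b}L^{m\theta\ell})^m$. By \eqref{eq:mix} and the choice of $\theta$,
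$$
\E\prod_{i\in J}V_i-\prod_{a=1}^q\E\prod_{i\in J\cap I_a}V_i
\ll\varepsilon+e^{-\gamma\ell}\bigl(\varepsilon^{-b}L^{m\theta\ell}\bigr)^m\ll e^{-\theta\ell}.
$$
So the moments in \eqref{eq:cumdef}, which all lie in $[0,1]$, are within $O(e^{-\theta\ell})$ of those of a vector in which the $q$ clusters are independent. The cumulant of that vector is zero. Since $\theta\ell\ge\theta^mD/m$, we can take $\sigma=\theta^m/m$.
\end{proof}

\begin{lemma}[Nearby times]\label{lem:short}
Fix $A,C>0$. For $t\ge t_0$ and $1\le n\le C\log t$, both $(\E u_t)^2$ and $\E(u_t\cdot u_t\circ T^n)$ are $O\bigl(t^{-1/\alpha}(\log t)^{-A}\bigr)$.
\end{lemma}

\begin{proof}
It suffices to consider large $t$. By \eqref{eq:means}, $\E u_t\ll t^{-1}\log t+t^{-1/\alpha}$, which gives the first bound because $1/\alpha<2$.

For the second, define $H$ by $H(1-\frac1{2\alpha})=A$, and put $s=t(\log t)^{-H}$ and $v=(f\wedge s)/t$. Since $u_t=v$ on $\{f\le s\}$,
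$$
u_t\cdot u_t\circ T^n\le\chi_s\cdot\chi_s\circ T^n+v\cdot u_t\circ T^n+u_t\cdot v\circ T^n .
$$
By Cauchy--Schwarz and \eqref{eq:means}, each of the last two terms has mean at most
$$
\|u_t\|_{L^2}\|v\|_{L^2}\ll t^{-1/\alpha}(s/t)^{1-\frac1{2\alpha}}=t^{-1/\alpha}(\log t)^{-A}.
$$
The set $\{f>s\}$ lies in a ball $B_r(x^*)$ with $r\asymp s^{-1/\beta}$, so that $|\log r|\asymp\log t$. By slow recurrence with exponent $A+H/\alpha$, the mean of the first term is $\ll s^{-1/\alpha}(\log t)^{-A-H/\alpha}=t^{-1/\alpha}(\log t)^{-A}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cum}]
By multilinearity, the left side is the sum of $\cum(h_1\circ T^{n_1},\dots,h_m\circ T^{n_m})$ over all tuples in $\{0,\dots,N-1\}^m$. At most $N(2D+1)^{m-1}$ of them have spread at most $D$. Put $C=4/\sigma$. By Lemma~\ref{lem:long}, the tuples with spread $D>C\log t$ contribute $O(Nt^{-2})$, which is admissible because $1/\alpha<2$.

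For each of the remaining $O(N(\log t)^{m-1})$ tuples, use \eqref{eq:cumdef} and $0\le h_i\le u_t\le1$. A partition with two or more blocks contributes $O((\E u_t)^2)$. The partition with one block contributes at most $\E(u_t\cdot u_t\circ T^D)$ if $D\ge1$, and exactly $\E(h_1\cdots h_m)$ for each of the $N$ tuples with $D=0$. Lemma~\ref{lem:short} with $A=m$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:mom}
Fix $m\ge1$ and suppose that \eqref{eq:mix} holds for all orders up to $2m$. For $t\ge t_0$ and $h\in\HH_t$, the cumulants of $\bar S_N(h)$ of orders up to $2m$ are $O(Nt^{-1/\alpha})$, and
$$
\E\,\bar S_N(h)^{2m}\ll Nt^{-1/\alpha}+(Nt^{-1/\alpha})^m .
$$
\end{corollary}

\begin{proof}
The first cumulant is zero. The higher ones are those of $S_N(h)$, and $\E h^j\le\E u_t^2\ll t^{-1/\alpha}$ for $j\ge2$. In \eqref{eq:momcum} only partitions without singletons contribute, and these have between $1$ and $m$ blocks.
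\end{proof}

\section{Lightly trimmed SLLN}\label{sec:LT}

Here $\alpha=1$. Only variances are needed, so mixing of order $2$ suffices.

\begin{proof}[Proof of Theorem~\ref{thm:LT}]
Let $t=N(\log N)^{2/3}$ and $Z=Z_N(t)$. Proposition~\ref{prop:cum} gives $\Var Z=\E Z+O(N/(t\log t))$. Therefore
$$
\mu(Z\ge2)\le\E Z(Z-1)=\Var Z-\E Z+(\E Z)^2\ll\frac N{t\log t}+\frac{N^2}{t^2}\ll(\log N)^{-4/3}.
$$
If $Z\le1\le K$, then $|S_N^K(f)-S_N(f\wedge t)|\le Kt=o(N\log N)$ by Lemma~\ref{lem:identity}(i). By \eqref{eq:means} and Corollary~\ref{cor:mom}, the sum $S_N(f\wedge t)=tS_N(u_t)$ has mean $\sim N\log N$ and variance $O(Nt)=O(N^2(\log N)^{2/3})$. For fixed $\delta>0$, Chebyshev's inequality now yields
$$
\mu\Bigl(\Bigl|\frac{S_N^K(f)}{N\log N}-1\Bigr|>\delta\Bigr)\ll(\log N)^{-4/3}.
$$
This is summable along $N_j=\lceil\theta^j\rceil$ for any $\theta>1$, so the strong law holds along $N_j$ by the Borel--Cantelli lemma. As $S_N^K(f)$ is nondecreasing in $N$, almost surely all limit points of $S_N^K(f)/(N\log N)$ lie in $[\theta^{-1},\theta]$. Let $\theta\downarrow1$ along a sequence.

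For $K=0$, note that $S_N(f)=S_N(f\wedge t)$ outside the set $\{Z\ge1\}$, whose measure is at most $Np(t)\to0$.
\end{proof}

\section{Intermediately trimmed SLLN}\label{sec:IT}

In the remaining sections the system is exponentially mixing of all orders. We begin with a lemma that holds for every $\alpha>1/2$ and is used again in Section~\ref{sec:ID}.

Let $k\ge1$ and let $N/k$ be large. Since $p$ is continuous on $[t_0,\infty)$ by \eqref{eq:lip}, we can choose $\lambda=\lambda(N,k)\ge2t_0$ with $p(\lambda)=k/N$. Put
$$
a(N,k)=N\E(f\wedge\lambda)-k\lambda .
$$
As $N/k\to\infty$ we have $\lambda\sim(N/k)^\alpha$, and \eqref{eq:means} gives
\begin{equation}\label{eq:a}
a(N,k)\sim
\begin{cases}
N\E f&\text{if }\alpha<1,\\
N\log(N/k)&\text{if }\alpha=1,\\
\frac1{\alpha-1}N^\alpha k^{1-\alpha}&\text{if }\alpha>1.
\end{cases}
\end{equation}
Because $N\lambda^{-1/\alpha}\asymp k$, Corollary~\ref{cor:mom} and Markov's inequality show that, for fixed $\eta>0$ and $m\ge1$,
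\begin{equation}\label{eq:dev}
\mu\bigl(|\bar S_N(h)|>\eta k\bigr)\ll k^{-m}\qquad(h\in\HH_{\lambda/2}).
\end{equation}

\begin{lemma}[Linearization]\label{lem:lin}
Fix $\delta\in(0,\frac12)$ and $m\ge1$. If $N/k$ is sufficiently large, then outside a set of measure $O(k^{-m})$,
$$
\bigl|S_N^k(f)-a(N,k)-\lambda\bar S_N(u_\lambda)\bigr|\le\delta\lambda\,|\bar S_N(\chi_\lambda)| .
$$
\end{lemma}

\begin{proof}
As $N/k\to\infty$, the means of $Z_N((1\pm\delta)\lambda)$ are $\sim(1\pm\delta)^{-1/\alpha}k$. By \eqref{eq:dev}, we thus have $Z_N((1+\delta)\lambda)\le k\le Z_N((1-\delta)\lambda)$ outside a set of measure $O(k^{-m})$. Apply Lemma~\ref{lem:identity}(ii) with $t=\lambda$, noting that $Z_N(\lambda)-k=\bar S_N(\chi_\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IT}]
Fix $\delta\in(0,\frac12)$, $\theta>1$ and an integer $m>1+1/\epsilon$. By Lemma~\ref{lem:lin} and \eqref{eq:dev}, we have $|S_N^k(f)-a(N,k)|\le2\delta k\lambda$ outside a set of measure $O(k^{-m})$. Since $k\lambda\sim N^\alpha k^{1-\alpha}$, it follows from \eqref{eq:a} that there is $Q$ such that, whenever $N\ge Qk$,
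\begin{equation}\label{eq:good}
\Bigl|\frac{S_N^k(f)}{N^\alpha k^{1-\alpha}}-\frac1{\alpha-1}\Bigr|\le3\delta
\end{equation}
outside a set of measure $O(k^{-m})$.

Let $N_j=\lceil\theta^j\rceil$ for $j\ge1$, and call a pair of integers $(N_j,k)$ \emph{admissible} if $(\log N_j)^\epsilon\le k\le N_j/Q$. Each $k$ occurs in $O(k^{1/\epsilon})$ admissible pairs, and $\sum_kk^{1/\epsilon-m}<\infty$. By the Borel--Cantelli lemma, almost surely \eqref{eq:good} holds for all but finitely many admissible pairs.

If $N$ is large and $N_j\le N<N_{j+1}$, then both $(N_j,k(N))$ and $(N_{j+1},k(N))$ are admissible, and
$$
S_{N_j}^{k(N)}(f)\le S_N^{k(N)}(f)\le S_{N_{j+1}}^{k(N)}(f).
$$
So, almost surely, every limit point of $S_N^{k(N)}(f)/(N^\alpha k(N)^{1-\alpha})$ lies between $\theta^{-\alpha}(\frac1{\alpha-1}-3\delta)$ and $\theta^\alpha(\frac1{\alpha-1}+3\delta)$. Let $\delta\downarrow0$ and $\theta\downarrow1$ along sequences.
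\end{proof}

\section{Lightly trimmed distributional limits}\label{sec:LD}

\begin{proof}[Proof of Theorem~\ref{thm:LD}]
Put $\xi_N(s)=Z_N(sN^\alpha)$ and $a_N'=N\E(f\wedge N^\alpha)$. Then $\E\xi_N(s)\to s^{-1/\alpha}$, and $\E\xi_N(s)\ll s^{-1/\alpha}$ uniformly in $N$ and $s$. By \eqref{eq:layer},
$$
\frac{S_N^K(f)-a_N'}{N^\alpha}=\int_0^\infty W_N(s)\dd s,\qquad
W_N(s)=(\xi_N(s)-K)^+-\one_{s<1}\E\xi_N(s).
$$
Define $W$ in the same way, with $\xi$ in place of $\xi_N$.

(i) \emph{Poisson limit.} For fixed $s_1,\dots,s_m>0$, not necessarily distinct, Proposition~\ref{prop:cum} with $t=N^\alpha\min_is_i$ gives
$$
\cum\bigl(\xi_N(s_1),\dots,\xi_N(s_m)\bigr)\to\bigl(\max_is_i\bigr)^{-1/\alpha}.
$$
The limit equals $\cum(\xi(s_1),\dots,\xi(s_m))$, since the joint cumulant of the counts of a Poisson process in several sets is the intensity of their intersection. Hence the finite-dimensional distributions of $\xi_N$ converge to those of $\xi$.

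(ii) \emph{Convergence of the integrals.} Let $0<\eta<1$. In this step the implied constants do not depend on $\eta$. On $(0,\eta)$ we have $W_N=\xi_N-\E\xi_N-\xi_N\wedge K$, and
$$
\int_0^\eta(\xi_N-\E\xi_N)\dd s=\eta\,\bar S_N(u_{\eta N^\alpha}).
$$
Use the variance bound of Corollary~\ref{cor:mom} for this sum, and $\Var\xi(s)=s^{-1/\alpha}$ for the limit process. Once $\eta N^\alpha\ge t_0$, we get
$$
\E\Bigl|\int_0^\eta W_N\dd s\Bigr|+\E\int_0^\eta|W|\dd s\ll\eta^{1-\frac1{2\alpha}}+K\eta .
$$
On $(1/\eta,\infty)$, the function $W_N$ vanishes unless $\xi_N(1/\eta)\ge1$, an event of probability $O(\eta^{1/\alpha})$. The same holds for $W$. In particular, $\int_0^\infty W\dd s$ converges absolutely almost surely.

On $[\eta,1/\eta]$, replace the integral of the monotone function $(\xi_N-K)^+$ by a Riemann sum over a fixed partition of mesh at most $\eta^2$, and do the same for $\xi$. The errors are at most $\eta^2\xi_N(\eta)$ and $\eta^2\xi(\eta)$, so their means are $O(\eta^{2-1/\alpha})$. For fixed $\eta$, the Riemann sums converge in distribution by (i), and $\int_\eta^1\E\xi_N\dd s\to\int_\eta^1\E\xi\dd s$.

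As $\alpha>1/2$, all these errors tend to zero in probability when first $N\to\infty$ and then $\eta\to0$. By the approximation theorem for weak convergence \cite[Theorem~3.2]{Bil99},
$$
\int_0^\infty W_N\dd s\Rightarrow\int_0^\infty W\dd s .
$$

(iii) \emph{Centering.} If $\alpha\le1$, take $a_N=a_N'$, whose asymptotics are given by \eqref{eq:means}. If $\alpha>1$, then $N^{-\alpha}a_N'\to\frac\alpha{\alpha-1}=\int_0^1s^{-1/\alpha}\dd s$. We may then take $a_N=0$, and the limit becomes $\int_0^\infty(\xi-K)^+\dd s=\sum_{j>K}\Gamma_j^{-\alpha}$.

(iv) \emph{Moments.} For $s\le1$ and fixed $q\ge1$, the centered Poisson variable $\xi(s)-s^{-1/\alpha}$ has $L^q$ norm $O(s^{-1/(2\alpha)})$. By Minkowski's inequality, $\int_0^1W\dd s$ has moments of all orders. The remaining part satisfies
$$
\Gamma_{K+1}^{-\alpha}-1\le\int_1^\infty W\dd s=\sum_{j>K}(\Gamma_j^{-\alpha}-1)^+\le\xi(1)\,\Gamma_{K+1}^{-\alpha}.
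$$
The density of $\Gamma_{K+1}$ is $x^Ke^{-x}/K!$, so $\E\Gamma_{K+1}^{-q\alpha}$ is finite exactly when $q\alpha<K+1$. Since $\xi(1)$ has moments of all orders, H\"older's inequality shows that the same criterion holds for $\E|Y|^q$.
\end{proof}

\begin{remark}
For $\alpha\le1$ the limit is written in \cite{AL26} as a compensated series. The two descriptions agree up to a translation. Indeed, with $\eta=R^{-\alpha}$ and $R>1$,
$$
\int_\eta^\infty W\dd s=\sum_{j>K,\ \Gamma_j<R}\Gamma_j^{-\alpha}-\int_1^Rx^{-\alpha}\dd x-1-\eta\bigl((\xi(\eta)-K)^+-R\bigr),
$$
and the last term has $L^1$ norm $O(R^{1/2-\alpha})$, which tends to zero as $R\to\infty$.
\end{remark}

\section{Intermediately trimmed distributional limits}\label{sec:ID}

\begin{proof}[Proof of Theorem~\ref{thm:ID}]
Write $k=k(N)$, let $\lambda$ be as in Section~\ref{sec:IT}, and take $a_N=a(N,k)$. The asymptotics of $a_N$ are \eqref{eq:a}, and $\lambda\sqrt k\sim N^\alpha k^{1/2-\alpha}$.

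By Corollary~\ref{cor:mom}, the variables $\bar S_N(\chi_\lambda)/\sqrt k$ are bounded in $L^2$. Since $k\to\infty$ and $\delta$ is arbitrary in Lemma~\ref{lem:lin}, it follows that
$$
\frac{S_N^k(f)-a_N}{\lambda\sqrt k}-\frac{\bar S_N(u_\lambda)}{\sqrt k}\to0\quad\text{in probability}.
$$
The variable $\bar S_N(u_\lambda)/\sqrt k$ has mean zero. By Proposition~\ref{prop:cum}, \eqref{eq:means} and $N\lambda^{-1/\alpha}\sim k$, its variance is
$$
\frac Nk\,\E u_\lambda^2+O\Bigl(\frac1{\log\lambda}\Bigr)\to\frac{2\alpha}{2\alpha-1}.
$$
For $m\ge3$, its $m$th cumulant is $O(k^{1-m/2})\to0$ by Corollary~\ref{cor:mom}. It therefore converges in distribution to $\mathcal N\bigl(0,\frac{2\alpha}{2\alpha-1}\bigr)$.
\end{proof}

\end{document}
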